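# Dark-Bright Discrete Solitons: An Analytical Study of Relative Phase and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral stability of dark-bright solitons in two coupled defocusing discrete nonlinear Schrödinger equations. Numerical work has indicated that a pair can be stable only if its bright components are in phase, and that out-of-phase pairs are always exponentially unstable. We prove a sign rule that counts the exponential instabilities of any arrangement of dark-bright and dark solitons, and we obtain the growth rates. The rule holds below a coupling threshold that does not depend on the arrangement. We also prove instability criteria valid at arbitrary coupling. Finally, we show that the numerical rule fails when the bright component is weak. Below a critical bright density, the out-of-phase pair has no exponential instability: it is stable on finite lattices and oscillatorily unstable on the infinite one. At the critical density it is stable on both.

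*Keywords:* Dark-bright solitons; discrete nonlinear Schrödinger equations; anti-continuum limit; spectral stability; Manakov model.

## 1. Introduction

In a defocusing medium with two components, the density dip of a dark soliton in one component can hold a bright pulse in the other. Such dark-bright (DB) solitons have been observed in photorefractive crystals [1], Bose-Einstein condensates [2] and waveguide arrays [3]. A lattice can pin them at prescribed sites, so it supports many stationary multi-soliton states.

Álvarez, Cuevas, Romero and Kevrekidis [4] computed such states by continuation from the anti-continuum (AC) limit [5]. They found that a DB pair with in-phase bright components is stable at weak coupling, while an out-of-phase pair is always exponentially unstable. The distance between the solitons did not affect this conclusion. They left the analytical calculation of the eigenvalues open, and also proposed studying DB rings.

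The closest rigorous work is that of Pelinovsky and Kevrekidis [6]. Building on [7], they counted the unstable eigenvalues of a fixed configuration of one-component dark solitons near the AC limit. Related theories cover two-component states on a zero background [8], multi-site breathers with holes [9] and widely separated pulses [10]. Exponential asymptotics for one-component dark solitons near the continuum limit appeared recently [11]. In continuum models, symmetry-breaking bifurcations of out-of-phase DB pairs have been studied numerically [12,13]. They were interpreted in [12] by regarding the dark solitons as a double well. To our knowledge, the lattice problem posed in [4] has remained open.

The difficulty is one of scales. At coupling $C$ and distance $d$, the decisive squared frequency is of order $C^d$. The background produces a continuous band of squared frequencies that starts at zero and has width of order $C$. We use a reduction whose errors are relative rather than absolute, and obtain three results.

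1. At weak coupling, a sign rule gives the exact number of exponential instabilities of every configuration, uniformly in the number and positions of the solitons (Theorem 1). This proves the observation of [4] at fixed frequencies and gives the growth rates. It extends to infinite trains, the Manakov model and two-dimensional rings.
2. At arbitrary coupling, the instabilities persist until the branch first becomes degenerate. Under a condition on the individual solitons, all widely separated out-of-phase trains are unstable (Theorem 2).
3. We classify the weakly coupled out-of-phase pair down to zero bright amplitude (Theorem 3). Contrary to the conclusion of [4], it can be stable, even for the coefficients and boundary conditions used there.

Section 2 introduces the model. Section 3 contains the first two results and Section 4 the third. Section 5 lists open questions.

## 2. Model Setup

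We consider

$$
\begin{aligned}
i\dot U_n+C\Delta U_n-(g_1|U_n|^2+g|V_n|^2)U_n&=0,\\
i\dot V_n+C\Delta V_n-(g|U_n|^2+g_2|V_n|^2)V_n&=0,
\end{aligned}\tag{1}
$$

where $\Delta U_n=U_{n+1}+U_{n-1}-2U_n$ and $g_1,g_2,g>0$. The lattice is $\mathbb Z$ unless stated otherwise. The *Manakov case* is $g_1=g_2=g$.

A stationary state has the form $(e^{-i\Lambda_1t}u,\,e^{-i\Lambda_2t}v)$, with $\Lambda_1,\Lambda_2>0$ and a real bounded profile $\phi=(u,v)$. It satisfies $L_1u=0$ and $L_2v=0$, where

$$
L_1=-C\Delta+g_1u^2+gv^2-\Lambda_1,\qquad L_2=-C\Delta+gu^2+g_2v^2-\Lambda_2 .
$$

The *reference values*, used in [4], are $g_1=0.97$, $g_2=1.03$ and $g=\Lambda_1=1$.

Perturbing the profile to $\phi+f+ih$ and linearizing gives $\dot f=L_-h$, $\dot h=-L_+f$, with

$$
L_-=L_1\oplus L_2,\qquad L_+=L_-+2\begin{pmatrix}g_1u^2&guv\\ guv&g_2v^2\end{pmatrix}.\tag{2}
$$

The squared eigenfrequencies $z=\omega^2$ form the spectrum of $A=L_+L_-$ on $\ell^2\oplus\ell^2$. We call the state *stable* if $\sigma(A)\subset[0,\infty)$, so stability always means spectral stability. A negative eigenvalue $-\lambda^2$ is an *exponential instability* with growth rate $\lambda$. A conjugate pair of non-real eigenvalues is an *oscillatory instability*. Both are counted with multiplicity.

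For a self-adjoint operator $L$, let $\nu(L)$ be the dimension of its negative spectral subspace. We write $T^{-*}=(T^*)^{-1}$, and $a\lesssim b$ for $a\le\mathrm{const}\cdot b$.

## 3. Stability properties of dark-bright multi-soliton solutions

### 3.1 Solutions at the anti-continuum limit

Set

$$
\mu=\Lambda_1-\frac{g}{g_2}\Lambda_2,\qquad \kappa=\frac{g}{g_1}\Lambda_1-\Lambda_2,\tag{3}
$$

and assume $\mu\kappa\ne0$. A *pattern* $\phi^0=(u^0,v^0)$ assigns to each site one of the following solutions at $C=0$. The last two columns give the corresponding diagonal entries of $L_1$ and $L_2$.

| site | $\phi^0_n$ | $W_{n,1}$ | $W_{n,2}$ |
|---|---|---|---|
| background | $(\pm\sqrt{\Lambda_1/g_1},\,0)$ | $0$ | $\kappa$ |
| core | $(0,\,\pm\sqrt{\Lambda_2/g_2})$ | $-\mu$ | $0$ |
| hole | $(0,0)$ | $-\Lambda_1$ | $-\Lambda_2$ |

Each type may occur infinitely often. In Sections 3.1–3.3, all constants depend only on $g_1,g_2,g,\Lambda_1,\Lambda_2$.

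Call the coordinate $(n,j)$ *excited* if $\phi^0_{n,j}\neq0$. Split $\ell^2\oplus\ell^2=X\oplus Y$ into the excited coordinates and the rest. At $C=0$ we have $L_+=K_0\oplus W$, where $K_0$ multiplies component $j$ by $2\Lambda_j$. The inverse of this operator on $\ell^\infty$ is bounded independently of the pattern. As in [5], the implicit function theorem therefore gives a locally unique solution $\phi=\phi^0+O(C)$.

Let $e_n=|\phi_n-\phi_n^0|$. If $\phi^0_{n-1}=\phi^0_n=\phi^0_{n+1}$, the equation at $n$ gives $e_n\lesssim C(e_{n-1}+e_{n+1})$. Let $r_n$ be the distance from $n$ to the nearest site where these equalities fail. By induction,

$$
|\phi_n-\phi^0_n|\le(\mathrm{const}\cdot C)^{1+r_n}.\tag{4}
$$

We measure matrices in the Banach algebra norm $\|G\|=\sum_r e^{|r|}\sup_n|G_{n,n+r}|$. It dominates the operator norms on $\ell^2$, on $\ell^\infty$, and on the space with norm $\|f\|_*=\sum_ne^{|n|}|f_n|$. In this norm,

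$$
L_-=0\oplus W+O(C),\qquad L_+=K_0\oplus W+O(C).\tag{5}
$$

A *link* of component $j$ is a pair $n<n'$ of consecutive sites at which that component is excited. The link is *frustrated* if

$$
\phi^0_{n,j}\,\phi^0_{n',j}\prod_{n<l<n'}W_{l,j}<0 .\tag{6}
$$

Let $m\le\infty$ be the total number of frustrated links. The pattern is *nonresonant* if no two diagonal entries of $W$ on $Y$ have sum zero.

### 3.2 Continuation to weak coupling

Write $L_-=\begin{pmatrix}E&B\\B^*&D\end{pmatrix}$ on $X\oplus Y$. Its Schur complement $S=E-BD^{-1}B^*$ splits by components as $S_1\oplus S_2$.

**Theorem 1.** *There is $C_0>0$, independent of the pattern, such that the following hold for $0<C<C_0$.*

*(i) If $m>0$, the state is unstable. If $m<\infty$, it has exactly $m$ exponential instabilities. Their rates satisfy $\lambda_i^2=|\epsilon_i|(1+O(C))$, where $\epsilon_1,\dots,\epsilon_m$ are the negative eigenvalues of $2\Lambda_1S_1\oplus2\Lambda_2S_2$.*

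*(ii) If the pattern is nonresonant, then $\sigma(A)$ is real, and the state is stable if and only if $m=0$.*

*(iii) In the Manakov case, where the resonance $\mu=\kappa$ always occurs, a state without holes is also stable if and only if $m=0$.*

The proof uses two lemmas. The first separates low and high frequencies while keeping $S$ exactly.

**Lemma 1.** *Assume (5), with $K_0$, $W$ and $W^{-1}$ bounded. For small $C$ there is a real matrix $T=I+O(C)$ such that*

$$
T^*L_-T=S\oplus D_-,\qquad T^{-1}L_+T^{-*}=K\oplus D_+,
$$

*with $K=K_0+O(C)$ and $D_\pm=W+O(C)$. In particular,*

$$
T^{-1}AT=KS\oplus D_+D_- .\tag{7}
$$

*The matrix $T$ depends analytically on $L_\pm$. It commutes with every unitary symmetry of $L_\pm$ that preserves $X$.*

*Proof.* A substitution $(L_-,L_+)\mapsto(T^*L_-T,\,T^{-1}L_+T^{-*})$ with $T=I+O(C)$ preserves (5). We make three such substitutions.

The first, $T_1=\begin{pmatrix}I&0\\-D^{-1}B^*&I\end{pmatrix}$, reduces us to the case $L_-=S\oplus D$.

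Next, $A=0\oplus W^2+O(C)$. Its Riesz projection for a fixed small circle around $0$ is $P=P_X+O(C)$, where $P_X$ is the coordinate projection. The identities $L_-A=A^*L_-$ and $AL_+=L_+A^*$ give

$$
L_-P=P^*L_-,\qquad PL_+=L_+P^* .
$$

Multiply $PP_X+(I-P)(I-P_X)$ on the right by the inverse of its block-diagonal part. The result has the form $T_2=\begin{pmatrix}I&F\\G&I\end{pmatrix}$ with $F,G=O(C)$, and satisfies $PT_2=T_2P_X$. Hence $T_2^*L_-T_2$ and $T_2^{-1}L_+T_2^{-*}$ commute with $P_X$, so both are block diagonal.

The vanishing of the lower left block of $T_2^*L_-T_2$ reads $F^*S+DG=0$. Its upper left block is therefore

$$
S+G^*DG=S(I+HS),\qquad H=FD^{-1}F^* .
$$

Define $T_3=(I+HS)^{-1/2}$ by its power series. Then $T_3^*S=ST_3$, and so $T_3^*S(I+HS)T_3=S$. Take $T=T_1T_2(T_3\oplus I)$. Each step is analytic and respects the symmetries. ∎

**Lemma 2.** *Let $\psi=u$ if $j=1$ and $\psi=v$ if $j=2$. Writing $x=\psi\theta$ on the excited sites, we have*

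$$
\langle S_jx,x\rangle=\sum_{\text{links}}J_{nn'}\,\psi_n\psi_{n'}\,|\theta_n-\theta_{n'}|^2,\qquad J_{nn'}=\frac{C^{\,n'-n}}{\det L_j|_{(n,n')}} .\tag{8}
$$

*Here $L_j|_{(n,n')}$ is the restriction to $n<l<n'$, and an empty determinant equals $1$. Moreover, $\nu(S)=m$.*

*Proof.* The matrix $D$ is a direct sum over the gaps between excited sites, so $S_j$ couples only the two ends of a link. Cramer's rule for the corner entry of the inverse of a tridiagonal matrix gives $(S_j)_{nn'}=-J_{nn'}$.

Eliminating the unexcited coordinates from $L_j\psi=0$ gives $S_j\psi=0$ on the excited sites. This determines the diagonal of $S_j$ and proves (8).

By diagonal dominance, the determinant in (8) has the sign of $\prod_l W_{l,j}$. The negative weights are thus exactly those of the frustrated links. Requiring $\theta_n=\theta_{n'}$ on these links shows that $\nu(S)\le m$.

Conversely, choose finitely many frustrated links, and let $\theta$ jump only across them. Cut off any infinite constant tail linearly over $R$ further links. This changes (8) by $O(1/R)\sup|\theta|^2$. For large $R$ we obtain one negative direction for each chosen link. ∎

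We also record a consequence of the resolvent identity. For real $\epsilon$ with $|\epsilon|\le\frac12\min|W|$, the Schur complement of $L_--\epsilon$ is

$$
S-\epsilon\left[I+B(D-\epsilon)^{-1}D^{-1}B^*\right]=S-\epsilon\,(I+O(C^2)).\tag{9}
$$

*Proof of Theorem 1.* (i) Since $D_+D_-=W^2+O(C)$, its spectrum lies in the open right half-plane. Since $K>0$, the block $KS$ is self-adjoint for the inner product $\langle K^{-1}\cdot,\cdot\rangle$. Its Rayleigh quotient is

$$
\frac{\langle Sx,x\rangle}{\langle K^{-1}x,x\rangle}=\frac{\langle Sx,x\rangle}{\langle K_0^{-1}x,x\rangle}\,(1+O(C)).
$$

Lemma 2 and the min-max principle give (i). They also give $\sigma(KS)\subset[0,\infty)$ when $m=0$. It remains to show that $\sigma(D_+D_-)$ is real in case (ii), and in case (iii) with $m=0$.

(ii) Let $z$ be a boundary point of this spectrum. There is a sequence of unit vectors $y$ with $(D_+D_--z)y\to0$. For some entry $\beta$ of $W$ we have $z=\beta^2+O(C)$, so eventually $(W^2-\beta^2)y=O(C)$.

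Nonresonance makes $W+\beta$ invertible. Hence $(W-\beta)y=O(C)$, and $\langle y,D_-y\rangle=\beta+O(C)$ stays away from zero. Now

$$
\langle D_+D_-y,D_-y\rangle-z\langle y,D_-y\rangle\to0,
$$

and both inner products are real. Thus $z$ is real. A compact subset of $\mathbb C$ with real boundary is real.

(iii) Here $L_2=L_1+\mu$ and $L_+\ge L_-$. The spectrum of $L_1$ lies within $O(C)$ of $\{0,-\mu\}$, and that of $L_2$ within $O(C)$ of $\{0,\mu\}$.

If $m=0$, then $S\ge0$, and (9) shows that both clusters near $0$ lie in $[0,\infty)$. Because $L_2=L_1+\mu$, the cluster near $\mu$ lies in $[\mu,\infty)$ and the cluster near $-\mu$ lies in $[-\mu,\infty)$. The polynomial $\epsilon^3-\mu^2\epsilon$ is nonnegative on these last two clusters. Let $\mathcal E$ be their spectral subspace for $L_-$. The quadratic form of

$$
\Gamma=L_-L_+L_--\mu^2L_-\ \ge\ L_-^3-\mu^2L_-
$$

is then nonnegative on $\mathcal E$.

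Lemma 1 gives $T^*\Gamma T=\Gamma_X\oplus\Gamma_Y$, where

$$
\Gamma_X=SKS-\mu^2S,\qquad \Gamma_Y=D_-(D_+D_--\mu^2).
$$

Since $S\ge0$ and $S=O(C)$, we have $\Gamma_X\le0$. The subspace $T^{-1}\mathcal E$ is $O(C)$-close to $Y$, so it is a graph over $Y$. It follows that $\Gamma_Y\ge0$. Hence $D_+D_--\mu^2=D_-^{-1}\Gamma_Y$ has the same nonzero spectrum as the self-adjoint operator $\Gamma_Y^{1/2}D_-^{-1}\Gamma_Y^{1/2}$. ∎

### 3.3 Particular configurations

#### 3.3.1 One-soliton solutions

Take one core, across which $u^0$ changes sign. Only the link across the core can be frustrated, and this happens exactly when $\mu<0$. For the reference values, $\kappa>\mu>0$ whenever $\Lambda_2<1.03$. The stability boundary as $C\to0$ is therefore $\Lambda_2=1.03$, slightly above the value $1$ reported in [4].

#### 3.3.2 Pairs and trains

A *DB train* is a pattern with no holes and no adjacent cores, in which $u^0$ changes sign across each core and nowhere else.

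**Corollary 1.** *Let $\mu,\kappa>0$, and assume either $\mu\neq\kappa$ or the Manakov case. For $0<C<C_0$, a finite or infinite DB train is stable if and only if all its bright components are in phase. A finite train has one exponential instability for each sign change between consecutive cores.*

*For $N$ cores with alternating signs and equal spacing $d\ge2$, the growth rates are*

$$
\lambda_i=\sqrt{8\Lambda_2\kappa}\;\zeta^{d/2}\sin\frac{i\pi}{2N}\;(1+O(C)),\qquad 1\le i<N,\tag{10}
$$

*where $\zeta\in(0,1)$ solves $\zeta+\zeta^{-1}=2+\kappa/C$. The error is uniform in $N$ and $d$.*

*Proof.* No dark link is frustrated, and a bright link is frustrated exactly when its ends have opposite signs. Theorem 1 gives the first assertions.

By (4), the restriction of $L_2$ to a gap differs from that of $-C\Delta+\kappa$ by a diagonal matrix of trace norm $O(C)$, uniformly in $d$. The two determinants therefore agree up to a factor $1+O(C)$. The second equals $C^{d-1}(\zeta^{-d}-\zeta^d)/(\zeta^{-1}-\zeta)$, so

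$$
J_{n,n+d}=\kappa\zeta^d(1+O(C)).
$$

Up to a factor $1+O(C)$, the Rayleigh quotient of $S_2$ is thus $-\kappa\zeta^d$ times that of the Laplacian of a path with $N$ vertices. The nonzero eigenvalues of that Laplacian are $4\sin^2(i\pi/2N)$. ∎

For the out-of-phase pair of [4], where $N=d=2$, this gives

$$
\lambda=2C\sqrt{\Lambda_2/\kappa}\,(1+O(C)).
$$

The independence of distance seen in [4] comes from $\kappa>0$. If instead $\kappa<0<\mu$, rule (6) selects in-phase pairs for odd $d$ and out-of-phase pairs for even $d$.

#### 3.3.3 Dark-bright and dark solitons

An on-site dark soliton is a hole across which $u^0$ changes sign. Let $\mu,\kappa>0$ and $\kappa\notin\{\mu,\Lambda_1,\Lambda_2\}$. A state made of one DB soliton and one dark soliton has $m=0$, so it is stable.

A dark soliton placed between two cores inserts the factor $-\Lambda_2$ into (6). It therefore reverses the phase rule: the out-of-phase state is stable and the in-phase state is unstable.

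#### 3.3.4 Rings

On $\mathbb Z^2$, place cores on $|n_1|+|n_2|=R$. Fill the inside and the outside with backgrounds of opposite signs.

**Corollary 2.** *Let $\mu,\kappa>0$ and $\mu\ne\kappa$. Below a coupling threshold independent of $R\ge1$, the ring is stable if and only if $v^0$ has the same sign at all cores.*

*Proof.* The construction of the state, Lemma 1 and the nonresonance argument do not use the dimension. So the ring is stable exactly when $S\ge0$. The quadratic form in (8) remains valid, with a sum over all pairs of excited sites and $J_{nn'}=-(S_j)_{nn'}$.

The bright block of $D$ is diagonally dominant with positive diagonal and nonpositive off-diagonal entries. Its inverse has nonnegative entries, which are positive on the connected exterior. Every core has an exterior neighbor, so $J_{nn'}>0$ for any two cores. Thus $S_2\ge0$ if the signs agree. Otherwise $\theta=\operatorname{sgn}v$ is a negative direction.

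In the dark component, adjacent background sites have positive weights of order $C$. The only other weights join two neighbors of a common core, and they are $O(C^2)$. Such a weight is positive if the two sites lie on opposite sides of the ring. If they lie on the same side, a path of at most four background bonds joins them. Each bond lies on a bounded number of these paths. By the Cauchy–Schwarz inequality, the weights of order $C$ absorb the negative terms, so $S_1\ge0$. ∎

### 3.4 Continuation for arbitrary coupling

Now let $C>0$ be arbitrary and $\kappa>0$. A state is *localized* if $0\ne v\in\ell^2$ and $u_n$ tends to one of $\pm\sqrt{\Lambda_1/g_1}$ at each end. Then $L_\pm$ are compact perturbations of the background operators

$$
L_-^\infty=(-C\Delta)\oplus(-C\Delta+\kappa)\ge0,\qquad L_+^\infty=(-C\Delta+2\Lambda_1)\oplus(-C\Delta+\kappa)>0 .
$$

Let $Z(\psi)$ be the number of sign changes of $\psi$, with zeros omitted. A *single DB soliton* is a localized state with $Z(u)=1$ and $Z(v)=0$.

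**Theorem 2.** *(a) Start from a localized state of Theorem 1. Continue it through localized states, continuously in $\ell^\infty$, along any path of parameters with $C,\kappa>0$. As long as $L_+$ remains invertible, the state has at least $m$ exponential instabilities.*

*(b) Fix any $C>0$. Let $\phi^1,\dots,\phi^N$ be single DB solitons whose operators $L_+$ each have at most one nonpositive eigenvalue. This condition is automatic if $g^2\le g_1g_2$. There is $R$ with the following property. Suppose that $\phi=(u,v)$ is a localized state and that $\mathbb Z$ splits into intervals $I_j\supset[n_j-R,n_j+R]$, $1\le j\le N$, with*

$$
|\phi_n-\phi^j_{n-n_j}|\le1/R\qquad(n\in I_j).
$$

*Then $\phi$ has at least $Z(v)$ exponential instabilities.*

We use a version of the Jones–Grillakis criterion [14,15], combined with a Sturm count as in [6].

**Lemma 3.** *A localized state satisfies $\nu(L_1)=Z(u)$ and $\nu(L_2)=Z(v)$. It has at least*

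$$
Z(u)+Z(v)-\nu(L_+)-\dim\ker L_+\tag{11}
$$

*exponential instabilities.*

*Proof.* Let $(L,\psi)$ be $(L_1,u)$ or $(L_2,v)$. There is a finite interval $I$ such that $\psi_n\psi_{n+1}>0$ on every bond not contained in $I$. For $v$ this follows from $\kappa>0$ and the maximum principle.

Restrict $L$ to $I$, and adjust the first and last diagonal entries so that the resulting matrix $L^I$ annihilates $\psi|_I$. For finitely supported $x$,

$$
\langle Lx,x\rangle=\langle L^Ix|_I,x|_I\rangle+C\sum_{\{n,n+1\}\not\subset I}\psi_n\psi_{n+1}\left|\frac{x_{n+1}}{\psi_{n+1}}-\frac{x_n}{\psi_n}\right|^2 .
$$

The last sum is nonnegative. For given $x|_I$, a slow cutoff of $x/\psi$ makes it arbitrarily small. Hence $\nu(L)=\nu(L^I)$. For a finite symmetric tridiagonal matrix with negative off-diagonal entries, an eigenvector with $Z$ sign changes belongs to the $(Z+1)$-th smallest eigenvalue [16]. Thus $\nu(L^I)=Z(\psi)$.

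Let $\Pi$ project onto $(\ker L_+)^\perp$. On that space, consider

$$
Q_\tau=\Pi L_-\Pi+\tau L_+^{-1},\qquad \tau>0.
$$

Its essential spectrum is that of $L_-^\infty+\tau(L_+^\infty)^{-1}$, and so is strictly positive. For small $\tau$ we have $\nu(Q_\tau)\ge\nu(L_-)-\dim\ker L_+$. For large $\tau$ we have $\nu(Q_\tau)=\nu(L_+)$. By continuity of the min-max values, $\sum_\tau\dim\ker Q_\tau$ is at least (11). Finally, $Q_\tau h=0$ implies $Ah=-\tau h$. ∎

*Proof of Theorem 2.* (a) At the starting point, Lemmas 1 and 2 give $\nu(L_-)=m+\nu(W)$ and $\nu(L_+)=\nu(W)<\infty$. So (11) equals $m$ there. Each of its terms is constant along the path:

- $\nu(L_+)$ is constant because $L_+$ stays invertible.
- $Z(v)=\nu(L_2)$ is constant because $0$ stays a simple isolated eigenvalue of $L_2$.
- $Z(u)$ is locally constant because the tails of $u$ stay away from zero, and $u_n=0$ forces $u_{n-1}=-u_{n+1}\ne0$.

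(b) First let $g^2\le g_1g_2$, so that $L_+\ge L_-$ by (2). A single DB soliton has $\nu(L_-)=1$. Suppose that $f$ is orthogonal to the negative eigenvector of $L_-$ and that $\langle L_+f,f\rangle\le0$. Then $L_-f=0$.

An $\ell^2$ solution of $L_1p=0$ has zero Wronskian with $u\notin\ell^2$, and so vanishes. Hence $f$ is a multiple of $(0,v)$. On $(0,v)$ the form of $L_+$ equals $2g_2\sum v_n^4>0$, so $f=0$. This proves that the condition is automatic.

Under the condition, there is $\gamma>0$ such that the operator $L_+$ of each $\phi^j$ is at least $\gamma$ on a subspace of codimension one. Choose cutoffs $\eta_j$ with $\sum_j\eta_j^2=1$, with increments $O(1/R)$, and with support within distance $R/2$ of $I_j$. Then

$$
\langle L_+f,f\rangle=\sum_j\langle L_+\eta_jf,\eta_jf\rangle+O(R^{-2})\|f\|^2 .
$$

On the support of $\eta_j$, the coefficients of $L_+$ differ by $o(1)$, as $R\to\infty$, from those for the translated soliton $\phi^j$. Indeed, this holds on $I_j$ by hypothesis, and outside $I_j$ both are close to their background values.

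For large $R$, therefore, $L_+$ is positive on a subspace of codimension at most $N$. Since $Z(u)\ge N$, the bound (11) is at least $Z(v)$. ∎

## 4. The out-of-phase pair down to zero bright amplitude

Theorem 1 fixes $\Lambda_2$ before taking $C$ small. We now follow the out-of-phase pair at fixed $C$ until its bright component vanishes.

### 4.1 The family and its stability

Fix $d\ge2$, and take the DB train with cores at $0$ and $d$ and with $u^0>0$ outside them. The lattice is either $\mathbb Z$ or $\{-M,\dots,d+M\}$ with free ends. "Even" and "odd" refer to the reflection $n\mapsto d-n$.

We use the bright density $\rho=v_0^2$ as the parameter. Write $v=\sqrt\rho\,w$, with $u$ even, $w$ odd and $w_0=1$. At $C=0$ we have $\Lambda_2=g_2\rho$, so in this section we set

$$
\mu=\Lambda_1-g\rho,\qquad \kappa=g\Lambda_1/g_1-g_2\rho .
$$

Assume that $\mu$ and $\kappa$ are positive and distinct on an interval $0\le\rho\le\bar\rho$. For the reference values, any $\bar\rho\in(0,1)$ is allowed. Constants may now depend on $d$ and $\bar\rho$, but not on $\rho$, $C$ or $M$.

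We solve $L_1u=0$ and $L_2w=0$ for $u$, for $w$ off the cores, and for $\Lambda_2$. At $C=0$ the derivative of this system is diagonal, with entries $2\Lambda_1$, $-\mu$, $\kappa$ and $-1$. There is therefore a locally unique solution, analytic in $(C,\rho)$ near $\{0\}\times[0,\bar\rho]$. Estimate (4) holds for $(u,w)$. The equations at sites $0$ and $-1$ give

$$
\Lambda_2=g_2\rho+2C+O(C^2),\qquad u_0=O(C^2),\qquad w_{-1}=C/\kappa+O(C^2).\tag{12}
$$

**Theorem 3.** *There are $C_1,c_0>0$ with the following property. Let $0<C<C_1$, and let the lattice be $\mathbb Z$ or finite with $1\le M\le c_0C^{1-d}$. There is a critical density*

$$
\rho_*=\frac{C^d}{g_2}\left(\frac{g_1}{g\Lambda_1}\right)^{d-1}(1+O(C))\tag{13}
$$

*such that:*

*(i) for $\rho_*<\rho\le\bar\rho$, the pair has exactly one instability, which is exponential;*

*(ii) for $\rho=\rho_*$, the pair is stable;*

*(iii) for $0<\rho<\rho_*$, the pair is stable on the finite lattice, while on $\mathbb Z$ it has exactly one instability, which is oscillatory.*

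*In the unstable cases, the unstable eigenfrequencies satisfy*

$$
\omega^2=4g_2\,C^d\kappa^{1-d}(\rho_*-\rho)(1+O(C)).\tag{14}
$$

The theorem applies to the reference values, with $d=2$ and any fixed $M$, once $C$ is small. The stable window then has width of order $C^2$ in $\Lambda_2$. It lies next to the curve where the bright component disappears, which may explain why it was not seen in [4].

### 4.2 Absence of embedded eigenvalues

Let $X$ consist of the dark background coordinates and the two bright core coordinates, also when $\rho=0$. Lemma 1 applies with $K_0=2\Lambda_1\oplus2g_2\rho$, because it does not require $K_0$ to be invertible. Lemma 2 applies with $w$ in place of $v$. It shows that $S_1\ge0$, with all weights $\gtrsim C^2$, and that

$$
\langle S_2x,x\rangle=-J|x_0+x_d|^2,\qquad J=C^d\kappa^{1-d}(1+O(C)).\tag{15}
$$

The operators $L_\pm$ preserve two sectors. In the *symmetric* sector, the dark perturbation is even and the bright one is odd. In the *symmetry-breaking* sector, the dark perturbation is odd and the bright one is even.

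The next lemma says that a slow exchange of bright mass between the cores must radiate into the background.

**Lemma 4.** *Fix $c_1>0$. On $\mathbb Z$, for small $C$ and $0<\rho\le\bar\rho$, the operator $A$ has no eigenvalue $z\in(0,c_1J^2]$ in the symmetry-breaking sector.*

*Proof.* Suppose that $h=(a,b)$ is an eigenvector, and put $(p,q)=z^{-1}L_-h$. Then

$$
L_1a=zp,\qquad L_2b=zq,\tag{16}
$$

$$
(L_1+2g_1u^2)p+2guvq=a,\qquad (L_2+2g_2v^2)q+2guvp=b.\tag{17}
$$

*Step 1: decay.* By (4), $(L_+^\infty L_-^\infty-z)h=O(e^{-2|n|})$. Its Fourier transform is thus analytic in the strip $|\operatorname{Im}\alpha|<2$. With $\varepsilon=2C(1-\cos\alpha)$, the symbols of this operator are

$$
\varepsilon(\varepsilon+2\Lambda_1)-z\qquad\text{and}\qquad(\varepsilon+\kappa+O(C))^2-z .
$$

In the strip we have $\varepsilon=O(C)$. So the second symbol has no zeros, and the first vanishes only when $\varepsilon=\sqrt{\Lambda_1^2+z}-\Lambda_1$. This value lies in $(0,4C)$, which forces $\alpha$ to be real. Since $\hat h\in L^2$, real poles are removable. Thus $\hat h$ is analytic in the strip, and $a,b,p,q$ have finite norm $\|\cdot\|_*$.

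*Step 2: a constraint from the dark current.* The first equation of (16), together with $L_1u=0$, gives

$$
C(u_na_{n+1}-u_{n+1}a_n)=-z\sum_{l\le n}u_lp_l .\tag{18}
$$

On a bond between background sites, the left side is $Cu_nu_{n+1}$ times the increment of $a/u$. For $n\le-1$, we sum these increments from $-\infty$. Between the cores, we sum them from $n$ to $d-n$ and use that $a/u$ is odd. This shows that the background part of $a$ has $\|\cdot\|_*$ norm $\lesssim(z/C)\|p\|_*$.

The equation at the core is $(-\mu+O(C))a_0=C(a_{-1}+a_1)+zp_0$, so $|a_0|\lesssim z\|p\|_*$. Using $z\lesssim C^4$, and then (18) at $n=-1$, we obtain

$$
\|a\|_*\lesssim C^3\|p\|_*,\qquad \Big|\sum_{l\le-1}u_lp_l\Big|\lesssim C\|p\|_* .\tag{19}
$$

*Step 3: the bright component violates the constraint.* By (15) and the Schur complement formula, the inverse of $L_2$ on even sequences has norm $O(1/J)$ for $\|\cdot\|_*$. Hence

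$$
\|b\|_*\lesssim (z/J)\|q\|_*\lesssim C^2\|q\|_*.
$$

The operator $L_1+2g_1u^2$ has a bounded inverse, and $uv=O(C)$. So (17) and (19) give

$$
\|p\|_*\lesssim\|uvq\|_*\lesssim C\|q\|_* .
$$

On background sites, the second equation of (17) now reads

$$
(\kappa+O(C))q_n=C(q_{n-1}+q_{n+1}),
$$

up to an error of norm $O(C^2)\|q\|_*$. The background part of $q$ therefore has norm $O(C)\|q\|_*$. If $q_0=0$, then $q$, $p$ and $h$ all vanish. We may thus normalize $q_0=q_d=1$, and find

$$
q_{-1}=C/\kappa+O(C^2),\qquad \sum_{l\le-2}|q_l|=O(C^2).
$$

Off the cores $v=O(C\sqrt\rho)$, and at the cores $u=O(C^2)$ by (12). It follows that

$$
\|p\|_*\lesssim\|uvq\|_*\lesssim C^2\sqrt\rho.
$$

For $l\le-1$, the first equation of (17) gives $\Lambda_1p_l=-gu_lv_lq_l$, up to an error of norm $O(C)\|p\|_*$. Multiplying by $u_l$, summing, and using (12), we get

$$
\sum_{l\le-1}u_lp_l=-\frac{g}{g_1\kappa^2}\,C^2\sqrt\rho+O(C^3\sqrt\rho).
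$$

But (19) says that this sum is $O(C^3\sqrt\rho)$. This is a contradiction for small $C$. ∎

### 4.3 Proof of Theorem 3

Since $\mu\ne\kappa$, the proof of Theorem 1(ii) gives $\sigma(D_+D_-)\subset(0,\infty)$. By (7), only $KS$ remains to be studied.

In each sector, write $K=(K_{ij})$, where index $1$ is the dark part and index $2$ is the single bright coordinate. Then $K_{11}=2\Lambda_1+O(C)$ is positive. The operator $K(S_1\oplus0)$ is block triangular, with diagonal blocks $K_{11}S_1$ and $0$. Its spectrum therefore lies in $[0,\infty)$. This settles the symmetric sector, where $S=S_1\oplus0$.

From now on we work in the symmetry-breaking sector, where $S=S_1\oplus(-2J)$. Here $KS$ is a rank-one perturbation of $K(S_1\oplus0)$. Its spectrum outside $[0,\infty)$ thus consists of eigenvalues.

*Step 1: the critical density.* Put

$$
\chi=K_{11}^{-1}K_{12},\qquad k=K_{22}-K_{21}\chi .
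$$

Lemma 1 gives $\|\chi\|_*=O(C)$ and $k=2g_2\rho+O(C)$. The function $k$ is analytic in $(C,\sqrt\rho)$. It is even in $\sqrt\rho$, because changing the sign of $v$ conjugates $L_\pm$ by $(p,q)\mapsto(p,-q)$. It is therefore analytic in $(C,\rho)$, and Cauchy's estimate gives $\partial_\rho k=2g_2+O(C)$.

At $\rho=0$ the two components decouple, and the bright block of $A$ is $L_2^2$. By (9), the small eigenvalue of $L_2$ on even sequences is $-2J(1+O(C^2))$. By (7), its square equals $-2Jk$. Hence $k=-2J(1+O(C^2))$ at $\rho=0$. So $k$ has a unique zero $\rho_*$, which satisfies (13), and

$$
k=2g_2(\rho-\rho_*)(1+O(C)).\tag{20}
$$

*Step 2: location of unstable eigenvalues.* Let $x=(y,\xi)$ be an eigenvector of $KS$ with eigenvalue $z$. Eliminating the first row from the second, we can write the eigenvalue equation as

$$
S_1y-2J\xi\chi=zK_{11}^{-1}y,\qquad z\,(\xi-\langle y,\chi\rangle)=-2Jk\,\xi .\tag{21}
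$$

Set $s=\langle S_1y,y\rangle$, so that $\langle Sx,x\rangle=s-2J|\xi|^2$. The sequence $y/u$ is odd. Summing its increments from $n$ to $d-n$ and using (8) gives

$$
|y_n|^2\lesssim C^{-2}(1+|n|)\,s,\qquad\text{hence}\qquad|\langle y,\chi\rangle|\le c_2\sqrt s\tag{22}
$$

for a constant $c_2$. In particular, $S$ is injective in this sector. Pairing the first equation of (21) with $y$ gives

$$
s\le2c_2J|\xi|\sqrt s+(\operatorname{Re}z)\,\langle K_{11}^{-1}y,y\rangle .\tag{23}
$$

If $z$ is non-real, then $\langle Sx,x\rangle=0$, because $z\langle x,Sx\rangle=\langle KSx,Sx\rangle$ is real. If $z<0$, then (23) gives $s\le4c_2^2J^2|\xi|^2\le2J|\xi|^2$. So every unstable eigenvector satisfies $\langle Sx,x\rangle\le0$.

For any eigenvector with $\langle Sx,x\rangle\le0$, estimate (22) gives $\xi\ne0$ and $|\langle y,\chi\rangle|\lesssim\sqrt J\,|\xi|\lesssim C|\xi|$. The second equation of (21) then yields

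$$
z=-2Jk\,(1+O(C)).\tag{24}
$$

Together with (15) and (20), this proves (14).

*Step 3: the cases $\rho\ge\rho_*$.* If $k>0$, then $K>0$. As in Theorem 1, the spectrum of $KS$ is real, and it has exactly $\nu(S)=1$ negative eigenvalue. If $k=0$, then (24) excludes every unstable eigenvalue. This proves (i) and (ii).

*Step 4: the case $\rho<\rho_*$ on a finite lattice.* Now $k<0$ and $|k|\lesssim J$. By (24), there is no negative eigenvalue, and any non-real eigenvalue satisfies $|z|\lesssim C^{2d}$.

Suppose that such a non-real eigenvalue exists. By (22), $\|y\|^2\lesssim M^2C^{-2}s$. If $M\le c_0C^{1-d}$ with $c_0$ small, the last term of (23) is therefore at most $s/2$. Then

$$
s\le16c_2^2J^2|\xi|^2<2J|\xi|^2,
$$

which contradicts $\langle Sx,x\rangle=0$. So the pair is stable.

*Step 5: the case $\rho<\rho_*$ on $\mathbb Z$.* We use Pontryagin's theorem in the following form (see [17]). Let $G$ be bounded, invertible and self-adjoint, with $\nu(G)=1$. A bounded operator that is symmetric for $\langle G\cdot,\cdot\rangle$ has an eigenvector with $\langle Gx,x\rangle\le0$. It also has at most one eigenvalue, counted with multiplicity, in the open upper half-plane.

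Since $k<0$, this applies to $KS$ with $G=K^{-1}$. Let $z$ be the eigenvalue of the resulting eigenvector. It is nonzero because $KS$ is injective, and it is not negative by (24).

If $z$ were positive, then $\langle Sx,x\rangle=z\langle K^{-1}x,x\rangle\le0$. So (24) would give $0<z\lesssim J^2$, which Lemma 4 excludes. Hence $z$ is non-real, and there is exactly one conjugate pair of such eigenvalues. ∎

The operator $L_+$ is singular at $\rho_*$. Theorem 3 thus also shows that the invertibility hypothesis in Theorem 2(a) cannot be dropped.

## 5. Conclusions and Future Challenges

At fixed frequencies and weak coupling, the phase rule observed in [4] is a special case of the sign rule (6), which holds uniformly over all configurations. The out-of-phase instability has the rate (10), and it survives at larger coupling until the branch becomes degenerate. At small bright density it does disappear. What remains is an oscillatory instability caused by radiation into the infinite background. It is absent on the finite lattices of Theorem 3, in analogy with the finite-size stabilization of dark solitons [18].

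Several questions remain. We have not computed the coupling thresholds or the growth rate of the oscillatory instability. At resonant parameters outside Theorem 1(iii), we have counted only the exponential instabilities. The nonlinear dynamics near the stable states, and the stability of discrete vortex-bright solitons, are not addressed here.

## References

[1] Z. Chen, M. Segev, T.H. Coskun, D.N. Christodoulides, Yu.S. Kivshar and V.V. Afanasjev, Opt. Lett. **21**, 1821 (1996).

[2] C. Becker et al., Nature Phys. **4**, 496 (2008).

[3] R. Dong, C.E. Rüter, D. Kip, J. Cuevas, P.G. Kevrekidis, D. Song and J. Xu, Phys. Rev. A **83**, 063816 (2011).

[4] A. Álvarez, J. Cuevas, F.R. Romero and P.G. Kevrekidis, *Dark-bright discrete solitons: a numerical study of existence, stability and dynamics*, arXiv:1012.3976.

[5] R.S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[6] D.E. Pelinovsky and P.G. Kevrekidis, J. Phys. A **41**, 185206 (2008).

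[7] D.E. Pelinovsky, P.G. Kevrekidis and D.J. Frantzeskakis, Physica D **212**, 1 (2005).

[8] K. Li, P.G. Kevrekidis, H. Susanto and V. Rothos, arXiv:1202.2906.

[9] D.E. Pelinovsky and A. Sakovich, arXiv:1111.2557.

[10] R. Parker, P.G. Kevrekidis and B. Sandstede, arXiv:1910.11864.

[11] C.J. Lustri, P.G. Kevrekidis and D.E. Pelinovsky, arXiv:2604.01979.

[12] E.T. Karamatskos, J. Stockhofe, P.G. Kevrekidis and P. Schmelcher, arXiv:1411.3957.

[13] G.C. Katsimiga, J. Stockhofe, P.G. Kevrekidis and P. Schmelcher, arXiv:1703.04721.

[14] C.K.R.T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988).

[15] M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988).

[16] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, AMS (Providence, 2000), Chapter 4.

[17] M. Chugunova and D.E. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

[18] M. Johansson and Yu.S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).
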